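\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[The volume measure of $\RCD^{*}(K,N)$-spaces]{On the volume measure of $\RCD^{*}(K,N)$-spaces: a short proof of absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
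We give a short proof of the theorem, due to Kell and Mondino, that on the $k$-dimensional regular set of an $\RCD^{*}(K,N)$-space the reference measure is absolutely continuous with respect to $\cH^{k}$. Earlier proofs rest on the De Philippis--Rindler structure theorem for singular measures. We replace it by a lemma on convex functions, which we deduce from Brenier's theorem by taking an envelope.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the relation between the reference measure and the Hausdorff measures of an $\RCD^{*}(K,N)$-space $(X,\sfd,\mm)$, that is, of a metric measure space with Ricci curvature at least $K\in\R$ and dimension at most $N\in(1,\infty)$ in the synthetic Riemannian sense. The class contains the limits of Riemannian manifolds satisfying these bounds. For such limits J.~Cheeger and T.~H.~Colding \cite{CC} found bi-Lipschitz charts covering almost all of the space, and showed that on a $k$-dimensional chart the limit measure is absolutely continuous with respect to the Hausdorff measure $\cH^{k}$.

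For an integer $k\geq 1$, the \emph{$k$-dimensional regular set} $\cR_{k}$ consists of the points $x\in X$ at which the rescalings $(X,r^{-1}\sfd,\mm,x)$, with the measure normalized, converge as $r\downarrow 0$ in the pointed measured Gromov--Hausdorff sense to $\R^{k}$ with a multiple of the Lebesgue measure $\cL^k$. The metric part of the Cheeger--Colding result was extended to the synthetic setting by A.~Mondino and A.~Naber.

\begin{theorem}[Metric rectifiability, \cite{MN}]\label{thm:MN}
In an $\RCD^{*}(K,N)$-space, the sets $\cR_{k}$, $1\leq k\leq N$, cover $\mm$-almost all of $X$. For each $k$, $\mm$-almost all of $\cR_{k}$ is covered by countably many Borel sets, each bi-Lipschitz equivalent to a Borel subset of $\R^{k}$.
\end{theorem}

This leaves open how $\mm$ behaves in the charts. One calls $(X,\sfd,\mm)$ \emph{rectifiable as a metric measure space} if the charts can be chosen so that on each of them $\mm$ is absolutely continuous with respect to the Hausdorff measure of the dimension of the chart. Our purpose is to give a simpler proof of the following theorem of M.~Kell and A.~Mondino \cite[Theorem 1.2]{KM}.

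\begin{theorem}\label{thm:main}
Let $K\in\R$, $N\in(1,\infty)$, and let $(X,\sfd,\mm)$ be an $\RCD^{*}(K,N)$-space. Then $\mm\llcorner\cR_{k}\ll\cH^{k}$ for every $k$, and $(X,\sfd,\mm)$ is rectifiable as a metric measure space.
\end{theorem}

The proof in \cite{KM} goes through a theorem on Lipschitz differentiability spaces, which we neither use nor reprove. It combines Theorem \ref{thm:MN} with Cheeger's differentiation theorem \cite{Ch}, Bate's Alberti representations \cite{Ba}, the Alberti--Marchese decomposability bundle \cite{AM}, and the structure theorem of G.~De Philippis and F.~Rindler \cite{DR}. A related argument is in \cite{DMR}. N.~Gigli and E.~Pasqualetto \cite{GP} shortened the reduction to \cite{DR} by building normal currents from the Laplacian comparison theorem, and E.~Bru\`e, E.~Pasqualetto and D.~Semola \cite{BPS} simplified it further with harmonic charts. In all these proofs the absolute continuity itself comes from \cite{DR}, which is proved by a blow-up argument and singular integral estimates.

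Like \cite{KM}, we start from Theorem \ref{thm:MN}. Beyond it we need only doubling, the Poincar\'e inequality, the chain rule in $W^{1,2}$, and the existence of the Brenier map in $\R^{k}$. The main point is Lemma \ref{lem:convex}: for a compact null set $S\subset\R^{k}$ there is a convex function with arbitrarily small gradient, Hessian at most the identity, and Laplacian at least $1$ on $S$. Composing its gradient with a Sobolev map gives the next statement in a few lines. Here $\Gamma(f,g)$ denotes the scalar product of the gradients of $f$ and $g$, see Section \ref{SS:RCD}.

\begin{theorem}\label{thm:image}
Let $(X,\sfd,\mm)$ be infinitesimally Hilbertian, let $u:X\to\R^{k}$ have components $u_i\in W^{1,2}(X,\sfd,\mm)$, and set $A_{u}:=(\Gamma(u_{i},u_{j}))_{i,j=1}^{k}$. Then
\[
u_{\sharp}\big(\mm\llcorner\{\det A_{u}>0\}\big)\ll\cL^{k}.
\]
If $u$ is also Lipschitz, then $\mm\llcorner\{\det A_{u}>0\}\ll\cH^{k}$.
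\end{theorem}

Theorem \ref{thm:main} follows, because a packing argument shows that $\det A_{u}>0$ almost everywhere on the regular part of a bi-Lipschitz chart $u$. As a by-product, Lemma \ref{lem:convex} also yields the case of \cite{DR} on which the earlier proofs depend, see Remark \ref{rem:DR}.

Let us indicate the origin of the ideas. The statement of Theorem \ref{thm:image} is not new: it is an instance of the energy image density property, conjectured by N.~Bouleau and F.~Hirsch and proved by S.~Eriksson-Bique and M.~Murugan \cite{EM} by means of \cite{DR}. Our weak convergence argument follows the scheme of Bouleau and Hirsch for $k=1$ \cite[Theorem I.5.2.3]{BH}. One of the proofs in \cite{EM} extends that scheme to all $k$, with test functions obtained from \cite{AM,DR}; we construct the test functions directly. Testing a positive symmetric tensor against the Brenier map onto a ball is an idea of D.~Serre \cite{Se}, and Monge--Amp\`ere potentials serve a similar purpose in Krylov-type estimates, see \cite{BKR}. The regularity of envelopes like the one used below is classical \cite{LL,KK}.

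Lipschitz maps which are close to the identity and degenerate on a null set go back, in the plane, to D.~Preiss; see \cite[Theorem 3.3]{AK} and \cite{ACP}. They are closely tied to Laczkovich's problem on Lipschitz images of sets of positive measure, a solution of which was recently posted by A.~G\'asp\'ar \cite{Ga}. We have not compared our construction with the one in \cite{Ga}, and we claim no priority for Lemma \ref{lem:convex} taken by itself.

\section{Preliminaries}

\subsection{Convex functions and optimal maps}
We write $|E|=\cL^{k}(E)$ for $E\subset\R^{k}$, and $q(y):=|y|^{2}/2$. If both $\psi$ and $q-\psi$ are convex on $\R^{k}$, then by mollification $\psi$ is $C^{1}$, its gradient is $1$-Lipschitz, and $0\leq D^{2}\psi\leq I$ almost everywhere. We use the following case of Brenier's theorem \cite{Br}, \cite[Theorem 2.12]{Vi}.

\begin{theorem}\label{thm:Brenier}
Let $O\subset\R^{k}$ be non-empty, open and bounded, and let $B=B_{\eps}(0)\subset\R^k$. There is a convex $\eps$-Lipschitz function $g:\R^{k}\to\R$ whose gradient pushes $|O|^{-1}\cL^{k}\llcorner O$ forward to $|B|^{-1}\cL^{k}\llcorner B$.
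\end{theorem}

The global Lipschitz bound is a normalization. Given any Brenier potential, take the supremum of its tangent planes at those points of $O$ where its gradient exists and lies in $B$. This function is convex and $\eps$-Lipschitz, and has the same gradient at those points.

\subsection{$\RCD^{*}(K,N)$-spaces}\label{SS:RCD}
Throughout, $(X,\sfd)$ is complete, separable and not a single point, and $\mm$ is a Borel measure with full support which is finite on bounded sets. The Sobolev space $W^{1,2}=W^{1,2}(X,\sfd,\mm)$ has squared norm $\int (f^{2}+|Df|_{w}^{2})\,d\mm$, where $|Df|_{w}$ is the minimal weak upper gradient. It contains the Lipschitz functions with bounded support.

The space $X$ is \emph{infinitesimally Hilbertian} if $W^{1,2}$ is a Hilbert space. In that case $|Df|_{w}^{2}=\Gamma(f,f)$ for a symmetric bilinear map $\Gamma:W^{1,2}\times W^{1,2}\to L^{1}(\mm)$, and the chain rule holds: if $u_{1},\dots,u_{k},h\in W^{1,2}$, and $\phi\in C^{1}(\R^{k})$ is Lipschitz with $\phi(0)=0$, then $\phi\circ u\in W^{1,2}$ and
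\begin{equation}\label{eq:chain}
\Gamma(\phi\circ u,h)=\sum_{j=1}^{k}(\partial_{j}\phi\circ u)\,\Gamma(u_{j},h)\qquad\mm\text{-a.e.}
\end{equation}
See \cite[Section 4.3]{AGS}, \cite[Section 4.3]{Gi} and \cite[Section I.6]{BH}. The matrix $A_{u}$ is integrable and positive semidefinite almost everywhere, and we always fix a Borel representative of it.

An \emph{$\RCD^{*}(K,N)$-space} is an infinitesimally Hilbertian space satisfying the condition $\CD^{*}(K,N)$ of \cite{BS}. Apart from Theorem \ref{thm:MN}, the curvature bound enters only through the doubling property \cite{BS} and the Poincar\'e inequality \cite{Ra1,Ra2}: there are $C,\Lambda\geq1$ such that, for all $x\in X$, $0<r\leq1$ and $f\in W^{1,2}$,
\begin{gather}
\mm(B_{2r}(x))\leq C\,\mm(B_{r}(x)),\label{eq:doubling}\\
\fint_{B_{r}(x)}|f-f_{x,r}|\,d\mm\leq Cr\Big(\fint_{B_{\Lambda r}(x)}\Gamma(f,f)\,d\mm\Big)^{1/2},\label{eq:Poincare}
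\end{gather}
where $f_{x,r}$ is the mean of $f$ on $B_{r}(x)$. By \eqref{eq:doubling}, the Lebesgue differentiation theorem holds for $\mm$.

\section{Null sets in Euclidean spaces Vs Sobolev maps}

In this section we prove Theorem \ref{thm:image}. For $k=1$ the next lemma is obtained by integrating twice a cut-off function of a small neighbourhood of $S$. In general we take a convex function whose gradient expands the volume of such a neighbourhood, and replace it by the lowest function above it with Hessian at most $I$.

\begin{lemma}\label{lem:convex}
Let $S\subset\R^{k}$ be compact with $|S|=0$, and let $\eps>0$. There is $\psi\in C^{\infty}(\R^{k})$ such that
\[
|\nabla\psi|\leq\eps\ \text{ and }\ 0\leq D^{2}\psi\leq I\ \text{ on }\R^{k},\qquad \Delta\psi\geq1\ \text{ on }S.
\]
\end{lemma}

\begin{proof}
Let $B=B_{\eps}(0)$. Choose a non-empty bounded open set $O\supset S$ with $|O|<|B|$, and let $g$ be given by Theorem \ref{thm:Brenier}. Define
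\[
\cF:=\{f:\R^{k}\to\R\ :\ f\geq g,\ q-f\text{ is convex}\},\qquad v:=\inf_{f\in\cF}f .
\]
The family $\cF$ contains $q+g(0)+\eps^{2}/2$, so $v$ is finite. A supremum of convex functions is convex, so $v\in\cF$.

\smallskip
\emph{Step 1: $v$ is convex and $\eps$-Lipschitz.} Fix $z\in\R^{k}$. Since $q(\cdot+z)-q$ is affine, and $g$ is $\eps$-Lipschitz and convex, the functions
\[
v(\cdot+z)+\eps|z|\qquad\text{and}\qquad\tfrac12\big(v(\cdot+z)+v(\cdot-z)\big)
\]
belong to $\cF$. Hence both are at least $v$, which proves the claim. As $q-v$ is convex too, $\nabla v$ is $1$-Lipschitz and $0\leq D^{2}v\leq I$ almost everywhere.

\smallskip
\emph{Step 2: $v>g$ almost everywhere in $O$.} Let $E:=O\cap\{v=g\}$. The function $v-g$ attains its minimum at each point of $E$, so $\nabla g=\nabla v$ almost everywhere in $E$. Thus $\nabla g$ sends almost all of $E$ into the $\sigma$-compact set $\nabla v(E)$. The push-forward property of $\nabla g$ and the Lipschitz bound on $\nabla v$ give
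\[
\frac{|E|}{|O|}\leq\frac{|\nabla v(E)|}{|B|}\leq\frac{|E|}{|B|}.
\]
Since $|O|<|B|$, we get $|E|=0$.

\smallskip
\emph{Step 3: $\Delta v\geq1$ almost everywhere in $\{v>g\}$.} Let $y$ be a point with $v(y)>g(y)$ at which $\nabla v$ is differentiable and $0\leq D^{2}v(y)\leq I$. It suffices to show that $1$ is an eigenvalue of $D^{2}v(y)$. If it is not, the convex function $w:=q-v$ has positive definite Hessian at $y$. Therefore $w$ lies strictly above its tangent plane $\ell$ at $y$, except at $y$ itself. Consequently the continuous function
\[
q-g-\ell=(w-\ell)+(v-g)
\]
is positive everywhere. It tends to $+\infty$ at infinity, so it is bounded below by some $\delta>0$. Then $q-\ell-\delta$ belongs to $\cF$ and takes the value $v(y)-\delta$ at $y$, contradicting the definition of $v$.

\smallskip
By Steps 2 and 3, $\Delta v\geq1$ almost everywhere in $O$. Take for $\psi$ a mollification of $v$ at a scale smaller than the distance from $S$ to $\R^{k}\setminus O$.
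\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
Let $\lambda\geq0$ be the least eigenvalue of $A_{u}$, so that $\lambda\in L^{1}(\mm)$ and $\{\lambda>0\}=\{\det A_{u}>0\}$. Let $S\subset\R^{k}$ be a compact null set, let $\psi_{n}$ be given by Lemma \ref{lem:convex} with $\eps=1/n$, and put
\[
f_{n,i}:=\partial_{i}\psi_{n}\circ u-\partial_{i}\psi_{n}(0),\qquad i=1,\dots,k.
\]
We have $|f_{n,i}|\leq\min\{2/n,|u|\}$, and $\Gamma(f_{n,i},f_{n,i})\leq\tr A_{u}$ by \eqref{eq:chain}. So $f_{n,i}$ tends to $0$ in $L^{2}(\mm)$ and is bounded in the Hilbert space $W^{1,2}$. Hence it tends to $0$ weakly in $W^{1,2}$.

The matrices $D^{2}\psi_{n}$ and $A_{u}-\lambda I$ are positive semidefinite, so their product has non-negative trace. Using this and \eqref{eq:chain}, we obtain
\begin{align*}
\int_{u^{-1}(S)}\lambda\,d\mm&\leq\int_{X}\lambda\,(\Delta\psi_{n}\circ u)\,d\mm
\leq\int_{X}\tr\big((D^{2}\psi_{n}\circ u)\,A_{u}\big)\,d\mm\\
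&=\sum_{i=1}^{k}\int_{X}\Gamma(f_{n,i},u_{i})\,d\mm\ \longrightarrow\ 0 .
\end{align*}
Thus the finite measure $u_{\sharp}(\lambda\mm)$ vanishes on compact null sets. By inner regularity it vanishes on all null sets, which is the first assertion.

If $u$ is Lipschitz and $\cH^{k}(Z)=0$, then $u(Z)$ lies in a Borel null set $S'\subset\R^k$. Since $Z\subset u^{-1}(S')$, the second assertion follows from the first.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $(X,\sfd,\mm)$ be an $\RCD^{*}(K,N)$-space. It remains to check that the coordinates of a chart have independent gradients. The next proposition plays the role of the comparison of dimensions in \cite[Proposition 4.1]{KM}. The reason behind it is that a degenerate chart would squeeze an almost Euclidean $k$-dimensional ball into a thin slab.

\begin{proposition}\label{prop:rank}
Let $u:X\to\R^{k}$ be Lipschitz with bounded support, and bi-Lipschitz on a Borel set $U\subset X$. Then $\det A_{u}>0$ at $\mm$-almost every point of $U\cap\cR_{k}$.
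\end{proposition}

\begin{proof}
Choose $L\geq1$ such that $u$ is $L$-Lipschitz on $X$ and $L$-bi-Lipschitz on $U$. Let $x\in U\cap\cR_{k}$ be a density point of $U$ and a Lebesgue point of $A_{u}$. Suppose that $A_{u}(x)a=0$ for some unit vector $a\in\R^{k}$, and set $f:=a\cdot u$. Since $\Gamma(f,f)=a\cdot A_{u}a$, inequality \eqref{eq:Poincare} gives
\[
\fint_{B_{r}(x)}|f-f_{x,r}|\,d\mm=o(r)\qquad\text{as }r\downarrow0 .
\]
Fix $\eps\in(0,1/2)$ and let
\[
G_{r}:=\{y\in U\cap B_{r}(x)\ :\ |f(y)-f_{x,r}|\leq\eps r\}.
\]
By Markov's inequality and the choice of $x$, we have $\mm(G_{r})/\mm(B_{r}(x))\to1$. By \eqref{eq:doubling}, each ball $B_{\eps r}(y)$ with $y\in B_{r/2}(x)$ occupies a fraction of $B_{r}(x)$ which is bounded below independently of $y$ and of small $r$. So, for small $r$, all these balls meet $G_{r}$.

The grid $4\eps\mathbb Z^{k}$ has at least $M:=(16\sqrt{k}\,\eps)^{-k}$ points in the cube $[0,1/(4\sqrt k)]^{k}$, all within distance $1/4$ of the origin. As $x\in\cR_{k}$, for small $r$ the ball $B_{r/2}(x)$ therefore contains at least $M$ points with mutual distances at least $3\eps r$. Moving each of them by less than $\eps r$, we find at least $M$ points of $G_{r}$ with mutual distances at least $\eps r$.

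The open balls of radius $\eps r/(2L)$ centred at the images of these points under $u$ are disjoint, and they lie in the slab
\[
\{z\in\R^{k}\ :\ |a\cdot z-f_{x,r}|\leq2\eps r,\ \ |z-u(x)|\leq2Lr\}.
\]
Comparing volumes, with $\omega_{k}$ the volume of the unit ball, we get
\[
(16\sqrt{k}\,\eps)^{-k}\,\omega_{k}\Big(\frac{\eps r}{2L}\Big)^{k}\leq4\eps r\,(4Lr)^{k-1}.
\]
This bounds $\eps$ from below by a positive constant depending only on $k$ and $L$. Since $\eps$ was arbitrary, we have a contradiction.
\end{proof}

We can now conclude. Fix $k$. By Theorem \ref{thm:MN}, $\mm$-almost all of $\cR_{k}$ is covered by Borel sets $U_{j}$, $j\in\mathbb N$, with bi-Lipschitz maps $u^{j}$ of $U_{j}$ onto Borel subsets of $\R^{k}$. After subdividing, we may assume that each $U_{j}$ is bounded. By McShane's extension and multiplication by a cut-off function, $u^{j}$ extends to a Lipschitz map $X\to\R^{k}$ with bounded support. Set
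\[
V_{j}:=U_{j}\cap\{\det A_{u^{j}}>0\}.
\]
By Proposition \ref{prop:rank} the sets $V_{j}$ cover $\mm$-almost all of $\cR_{k}$, and by Theorem \ref{thm:image} we have $\mm\llcorner V_{j}\ll\cH^{k}$. Hence $\mm\llcorner\cR_{k}\ll\cH^{k}$.

As $k$ ranges over the integers in $[1,N]$, the charts $(V_{j},u^{j})$ cover $\mm$-almost all of $X$. So $X$ is rectifiable as a metric measure space, and Theorem \ref{thm:main} is proved. \qed

\begin{remark}[The criterion used in the earlier proofs]\label{rem:DR}
Although we did not need it, Lemma \ref{lem:convex} also gives \cite[Corollary 1.12]{DR}, in the following form. \emph{Let $\sigma$ be a finite measure on $\R^{k}$, and let $\tau_{1},\dots,\tau_{k}\in L^{1}(\sigma;\R^{k})$ be such that each $\diver(\tau_{i}\sigma)$ is a finite signed measure. Then $\sigma\llcorner\{\det(\tau_{1},\dots,\tau_{k})\neq0\}\ll\cL^{k}$.}

Indeed, let $S$ be a compact null set and let $\psi_{n}$ be as in the proof of Theorem \ref{thm:image}. Along a subsequence, $D^{2}\psi_{n}$ converges weakly$^{*}$ in $L^{\infty}(\sigma)$ to a matrix field $H$, and $\tr H\geq1$ holds $\sigma$-a.e.\ on $S$. For $\phi\in C_{c}^{\infty}(\R^{k})$,
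\[
\int\phi\,D^{2}\psi_{n}\,\tau_{i}\,d\sigma=-\int(\nabla\phi\cdot\tau_{i})\,\nabla\psi_{n}\,d\sigma-\int\phi\,\nabla\psi_{n}\,d\diver(\tau_{i}\sigma)\longrightarrow0 .
\]
Thus $H\tau_{i}=0$ holds $\sigma$-a.e.\ for each $i$, and the $\tau_{i}$ are linearly dependent at $\sigma$-almost every point of $S$. The claim follows by inner regularity.
\end{remark}

\end{document}
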